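\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Oe}{O_{\mathrm e}(\log n)}

\title[Strong approximation of a slowed boundary exclusion]{Optimal strong approximation for the fluctuations of a slowed boundary symmetric exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the symmetric simple exclusion process on $\{1,\dots,n-1\}$ with reservoirs slowed by a factor $n$. We couple its density fluctuation field with the limiting Gaussian process, boundary noise included, with an error of order $\log(nT)/\sqrt n$. The bound has exponential tails and is uniform over times $t\le T$ and over test functions of bounded variation. No coupling has an error of smaller order. The process may start from any configuration, from any product measure, or from its non-equilibrium stationary state.
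\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A central limit theorem for a particle system says that its density fluctuations are asymptotically Gaussian. It does not say how well a whole trajectory of the system can be followed by a trajectory of the Gaussian process. For sums of $n$ independent variables this question was settled by Koml\'os, Major and Tusn\'ady \cite{kmt}: the error is of order $\log n$, against fluctuations of order $\sqrt n$. In this article we give the corresponding answer for an exclusion process driven out of equilibrium by slow reservoirs.

The non-equilibrium fluctuations of the symmetric exclusion process were derived in \cite{ravi}, and in \cite{lmo} in the presence of reservoirs. Franco, Gon\c calves and Neumann \cite{fgn} treated reservoirs slowed by a factor $n$. At this scale the hydrodynamic equation has Robin boundary conditions \cite{bmns}, and the reservoirs add a noise of their own to the limit. The main theorem of \cite{fgn} assumes that the initial mean is within $O(1/n)$ of a profile and that the initial correlations are $O(1/n)$. It states that the fluctuation fields are tight as distributions, and that their limit points satisfy
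\begin{equation}\label{char}
\Y_t(f)=\Y_0(T_tf)+W_t(f),
\end{equation}
where $T_t$ is the Robin heat semigroup and $W$ is Gaussian and uncorrelated with $\Y_0$. Reservoirs slowed by $n^\theta$, $\theta\ge0$, were covered in \cite{gjmn}. Da Cunha \cite{dc} relaxed the hypotheses to a variance bound, in a more general model. These results give no rate. On the torus, and for smooth product initial data, Gess and Konarovskyi \cite{gk1,gk2} obtained rates for expectations of smooth functionals on negative Sobolev spaces; in dimension one their rate is $n^{-1/2}$. Such estimates do not couple the trajectories, and they do not apply to indicator test functions.

We prove that \eqref{char} holds for finite $n$, path by path, up to an error of order $\log(nT)/\sqrt n$. The estimate is simultaneous for all $t\le T$ and all $f$ in the unit ball of bounded variation, and $W$ is independent of the initial configuration. We also prove that this order is optimal, both in $n$ and in $T$. The profile need not be regular or bounded away from $0$ and $1$. For completely arbitrary initial measures the same bound holds conditionally on the initial configuration. In particular, the hypotheses of \cite{fgn} on means and correlations are not needed for \eqref{char}. We treat only the reservoirs of \cite{fgn}, that is, $\theta=1$.

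The proof consists of two couplings. In the bulk we read the Poisson clocks one unit of time ahead. This makes the new randomness conditionally independent across bonds, and we couple it with Gaussian variables by a dyadic scheme in \emph{space}. The errors are martingale differences in time. Each dyadic time scale contributes a bounded variance, and this produces a single logarithm. At the boundary we need a coupling in \emph{time}. The difficulty there is that the clock of a reservoir has fluctuations of order $\sqrt n$, which depend on the bulk and on the reservoir's own past. Ignoring them would cost $n^{1/4}$, so we predict the clock from the Gaussian noise and correct for it.

Several ingredients come from earlier work. The dyadic scheme is that of \cite{kmt}. Its analysis through Haar coefficients appears in \cite{rio,gn}, and for Poisson counts in \cite{bclz}. The combination of \cite{kmt} with random time changes is due to Kurtz \cite{kurtz}, for chains in a fixed dimension; see also \cite{prod}. Our concentration bounds rest on the negative dependence theory of \cite{bbl}.

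The article is organized as follows. Section \ref{s2} contains the results and Section \ref{s3} the estimates on the semigroup. In Section \ref{s4} we reduce Theorem \ref{main} to the two couplings, which are built in Sections \ref{s5} and \ref{s6}. Section \ref{s7} proves the lower bound and the corollaries. The estimates on the discrete system are collected in Section \ref{s8}.

\section{Statement of results}\label{s2}

\subsection{The model}
Fix $\alpha,\beta\in(0,1)$. For $n\ge3$ let $\Sigma_n=\{1,\dots,n-1\}$. We label the two ends by $z\in\{0,1\}$ and put $x_0=1$, $x_1=n-1$, $\alpha_0=\alpha$, $\alpha_1=\beta$ and $c_*=\min_z\min(\alpha_z,1-\alpha_z)$. The process $(\eta_s)_{s\ge0}$ on $\{0,1\}^{\Sigma_n}$ has generator
\begin{align*}
\mc L_nF(\eta)={}&\sum_{b=1}^{n-2}\big[F(\eta^{b,b+1})-F(\eta)\big]\\
&+\frac1n\sum_z\big[\alpha_z(1-\eta(x_z))+(1-\alpha_z)\eta(x_z)\big]\big[F(\eta^{x_z})-F(\eta)\big].
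\end{align*}
Here $\eta^{b,b+1}$ is $\eta$ with the values at $b$ and $b+1$ exchanged, and $\eta^x$ is $\eta$ with the value at $x$ flipped. We call $b\in\{1,\dots,n-2\}$ a bond. The initial measure is $\mu_n$, the stationary measure is $\mu_{ss}$, and $\bar\eta_s(x)=\E[\eta_s(x)]$.

\subsection{The hydrodynamic equation and the limiting noise}
Given a measurable profile $\rho_0:[0,1]\to[0,1]$, let $\rho$ solve
\begin{equation}\label{hydro}
\p_t\rho=\p_u^2\rho,\qquad \p_u\rho(t,0)=\rho(t,0)-\alpha,\qquad \p_u\rho(t,1)=\beta-\rho(t,1),
\end{equation}
with $\rho(0,\cdot)=\rho_0$. Let $T_t$, with kernel $p_t$, be the semigroup of \eqref{hydro} for $\alpha=\beta=0$. Then $\rho(t,\cdot)=\bar\rho+T_t(\rho_0-\bar\rho)$, where $\bar\rho(u)=(2\alpha+\beta+(\beta-\alpha)u)/3$. Put
\[
\chi(a)=a(1-a),\qquad v_z(t)=\alpha_z+(1-2\alpha_z)\rho(t,z)\in[c_*,1].
\]
A \emph{noise} is a triple $(\xi,B^0,B^1)$ consisting of a space-time white noise and two standard Brownian motions, all independent. The Gaussian term of \eqref{char} is
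\begin{equation}\label{W}
\begin{split}
W_t(f)={}&\int_0^t\!\!\int_0^1\sqrt{2\chi(\rho(s,u))}\,\p_uT_{t-s}f(u)\,\xi(ds,du)\\
&+\sum_z\int_0^t\sqrt{v_z(s)}\,T_{t-s}f(z)\,dB^z_s .
\end{split}
\end{equation}

Let $\BV$ be the space of left-continuous functions of bounded variation on $[0,1]$. The norm $\|f\|_{\BV}$ is the supremum norm plus the total variation. With $\one_w=\one_{[0,w]}$, every $f\in\BV$ can be written as
\begin{equation}\label{ibp}
f=f(1)\one_1-\int_{[0,1)}\one_w\,df(w).
\end{equation}
The field $(t,w)\mapsto W_t(\one_w)$ has a continuous version, by \eqref{holder} below. Through \eqref{ibp} it defines $W_t(f)$ for all $f\in\BV$ at once.

\subsection{Non-equilibrium fluctuations}
The density fluctuation field is
\[
\Y^n_t(f)=\frac1{\sqrt n}\sum_{x\in\Sigma_n}f(\tfrac xn)\big(\eta_{tn^2}(x)-\bar\eta_{tn^2}(x)\big).
\]
When the process and the noise are defined on one probability space, we set
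\[
\mc E_n(T)=\sup_{t\le T}\ \sup_{\|f\|_{\BV}\le1}\big|\Y^n_t(f)-\Y^n_0(T_tf)-W_t(f)\big|.
\]

A measure $\mu$ on $\{0,1\}^{\Sigma_n}$ is \emph{strongly Rayleigh} if $\sum_\eta\mu(\eta)\prod_xy_x^{\eta(x)}\neq0$ whenever all $y_x$ have positive imaginary part. Point masses, product measures and $\mu_{ss}$ are examples; see Section \ref{s8}.

\begin{assumption}\label{ass}
The measure $\mu_n$ is strongly Rayleigh, and the profile $\rho_0$, which may depend on $n$, satisfies
\begin{equation}\label{H}
\sup_{w\in[0,1]}\Big|\sum_{x\le nw}\bar\eta_0(x)-n\int_0^w\rho_0(u)\,du\Big|\le K\log n .
\end{equation}
\end{assumption}

Condition \eqref{H} only ties $\rho_0$ to $\mu_n$. It always holds with $K=1$ for the \emph{step profile} of $\bar\eta_0$, which equals $\bar\eta_0(x)$ on $(\frac{x-1}n,\frac xn]$ and $0$ elsewhere.

\begin{theorem}[Strong approximation]\label{main}
There are $C,c>0$, depending only on $\alpha,\beta$ and $K$, with the following property. Under Assumption \ref{ass}, the process can be coupled with a noise independent of $\eta_0$ so that, for all $T\ge1$ and $r\ge0$,
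\begin{equation}\label{bound}
\PP\Big[\mc E_n(T)>\frac{C\log(nT)+r}{\sqrt n}\Big]\le e^{-cr}.
\end{equation}
\end{theorem}

\begin{theorem}[Optimality]\label{lower}
There are $c>0$ and $n_0$, depending only on $\alpha$ and $\beta$, with the following property. For $n\ge n_0$ and $1\le T\le e^n$, for every initial measure, every profile and every coupling,
\[
\PP\Big[\mc E_n(T)\ge \frac{c\log(nT)}{\sqrt n}\Big]\ge1-e^{-n}.
\]
\end{theorem}

\begin{corollary}[Arbitrary initial measures]\label{cor1}
Let $\mu_n$ be any probability measures.

\noindent{\rm(a)} There is a coupling with a noise independent of $\eta_0$ for which \eqref{bound} holds when $\rho_0$ is the random step profile of $\eta_0$.

\noindent{\rm(b)} Suppose that $\rho_0$ is a fixed profile and that $n^{-1}\sum_xf(x/n)\eta_0(x)\to\int f\rho_0$ in probability for every continuous $f$. Then, in the same coupling and with $W$ built from this profile, $\mc E_n(T)\to0$ in probability for every $T$.
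\end{corollary}

Part (b) gives \eqref{char}, with $W$ independent of $\Y_0$, along any subsequence on which $\Y^n_0$ converges in the space of distributions used in \cite{fgn}.

\subsection{Local Gibbs and stationary fluctuations}

\begin{corollary}\label{cor2}
In each of the following cases there is a coupling for which \eqref{bound} holds with $\sup_{t\le T}\sup_{\|f\|_{\BV}\le1}|\Y^n_t(f)-\Y_t(f)|$ in place of $\mc E_n(T)$.

\noindent{\rm(a)} The measure $\mu_n$ is the product measure with means $\rho_0(x/n)$, where $\rho_0\in\BV$. The process $\Y$ is given by \eqref{char}, where $\Y_0$ is a centered Gaussian field with variance $\int\chi(\rho_0)f^2$, independent of $W$. The constants may depend on $\|\rho_0\|_{\BV}$.

\noindent{\rm(b)} The initial measure is $\mu_{ss}$. The process $\Y$ is the stationary Ornstein--Uhlenbeck process given by \eqref{W} with $\rho\equiv\bar\rho$ and with time integrals over $(-\infty,t]$.
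\end{corollary}

\subsection{Notation}
Constants $C,c>0$ depend only on $\alpha,\beta$ and $K$. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ when also $b\lesssim a$. Put $\eps=n^{-2}$. The multiples of $\eps$ in $[0,1]$ are called \emph{grid times}. For $a,b\ge0$ let
\[
h(a,b)=(\sqrt a-\sqrt b)^2\le|a-b| .
\]
The function $h$ is convex and homogeneous of degree one, hence subadditive.

For a random variable $S$ we write $S=\Oe$ if $\E e^{c|S|}\le n^C$. This property is preserved by finite sums, and by maxima of polynomially many variables with common constants. It holds for centered Gaussian variables of variance $O(\log n)$. It also holds for the supremum of a martingale $N$ with $N_0=0$, bounded jumps and predictable bracket $\langle N\rangle=\Oe$, because $\exp(\lambda N-C\lambda^2\langle N\rangle)$ is a supermartingale for $|\lambda|\le c$.

\section{Semigroup results}\label{s3}

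Let $\gamma_r(y)=(4\pi r)^{-1/2}e^{-y^2/4r}$. The Neumann heat kernel on $[0,1]$ is
\[
P_r(u,v)=\sum_{j\in\mathbb Z}\big(\gamma_r(u-v+2j)+\gamma_r(u+v+2j)\big).
\]
We have $0\le p_r\le P_r$, and Duhamel's formula reads
\begin{equation}\label{duh}
P_r(u,v)=p_r(u,v)+\sum_z\int_0^rP_{r-s}(u,z)\,p_s(z,v)\,ds .
\end{equation}

\begin{lemma}\label{semi}
For $r\in(0,2]$, $t\ge0$, $j\in\{1,2,3\}$ and $q\in[1,\infty]$,
\begin{gather}
p_r(u,v)\lesssim r^{-1/2},\qquad \|\p_u^jT_rf\|_q\lesssim r^{-j/2}\|f\|_q,\label{s-a}\\
\|\p_u^jT_rf\|_q\lesssim r^{-j/2+1/(2q)}\|f\|_{\BV},\label{s-b}\\
\sup_u\int_0^2|\p_rT_rf(u)|\,dr\lesssim\|f\|_{\BV},\qquad \|T_tf\|_{\BV}\lesssim e^{-ct}\|f\|_{\BV}.\label{s-c}
\end{gather}
\end{lemma}

\begin{proof}
The explicit formula gives $P_r\lesssim r^{-1/2}$ and $\|\p_uP_rf\|_1\le\|f\|_{\BV}$. It also shows that the integral of $|\p_uP_r(u,v)|$ is $O(r^{-1/2})$ in either space variable and $O(1)$ in $r\in(0,2]$. By \eqref{duh} we obtain \eqref{s-a} for $j=1$, then \eqref{s-b} for $j=q=1$, and also $\int_0^2|\p_up_r(u,v)|\,dr\lesssim1$.

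Next, an integration by parts gives
\[
\Big|\int g\,\p_u^2T_rf\Big|=\Big|\int f\,\p_u^2T_rg\Big|\lesssim\|f\|_{\BV}\|\p_uT_rg\|_\infty ,
\]
which is \eqref{s-b} for $j=2$, $q=1$. The same integration by parts, with $p_r(u,\cdot)$ in place of $T_rg$, gives the first bound in \eqref{s-c}. Since $\|p_{r/2}(u,\cdot)\|_{\BV}\lesssim r^{-1/2}$, we get $\|\p_v^2p_r(u,\cdot)\|_1\lesssim1/r$, which is \eqref{s-a} for $j=2$. For $j=3$ write $\p_u^3T_r=\p_uT_{r/2}\p_u^2T_{r/2}$. Intermediate values of $q$ follow by interpolation. The last bound follows from these smoothing estimates and the positivity of the first Robin eigenvalue.
\end{proof}

In particular, $\|\p_u^j\rho(t,\cdot)\|_\infty\lesssim t^{-j/2}$ for $t\le2$, and
\begin{equation}\label{riem}
\|T_{t+\delta}f-T_tf\|_1\lesssim\sqrt\delta\,\|f\|_{\BV},\qquad \sum_x|f(\tfrac xn)|\le n\|f\|_1+\|f\|_{\BV}.
\end{equation}
We shall also use the energy identity
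\begin{equation}\label{energy}
2\int_0^t\Big(\|\p_uT_rf\|_2^2+\sum_zT_rf(z)^2\Big)dr=\|f\|_2^2-\|T_tf\|_2^2 .
\end{equation}
Together with \eqref{riem}, it gives
\begin{equation}\label{holder}
\E|W_t(\one_w)-W_{t'}(\one_{w'})|^2\lesssim|t-t'|^{1/2}+|w-w'| .
\end{equation}

The next lemma allows the profile to touch $0$ and $1$.

\begin{lemma}\label{harnack}
If $0<t\le1$ and $|u-v|\le2\sqrt{t/\log n}$, then
\[
\chi(\rho(t,u))+\tfrac1n\asymp\chi(\rho(t,v))+\tfrac1n .
\]
Moreover, $\chi(\rho(t,u))\ge c$ for all $t\ge1/2$.
\end{lemma}

\begin{proof}
Let $\Theta_t(u)=\sum_z\int_0^tP_r(u,z)\,dr$, and define $\Theta'_t$ in the same way with $p_r$. Integrating \eqref{duh} and using the symmetry of the kernels, we get $\Theta_t\le\Theta'_t(1+\|\Theta_t\|_\infty)\lesssim\Theta'_t$ for $t\le1$. We also have
\begin{align*}
\rho(t,u)&=T_t\rho_0(u)+\sum_z\alpha_z\int_0^tp_r(u,z)\,dr\\
&=P_t\rho_0(u)+\sum_z\int_0^tP_{t-r}(u,z)\big(\alpha_z-\rho(r,z)\big)\,dr .
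\end{align*}
Thus $\rho\ge c_*\Theta'_t$ and $|\rho-P_t\rho_0|\le\Theta_t$. For $t\le1$ this gives $\rho\asymp P_t\rho_0+\Theta_t$. Likewise $1-\rho\ge c_*\Theta'_t$ and $1-\rho\asymp P_t(1-\rho_0)+\Theta_t$. The last assertion follows, since $\Theta'_t$ increases with $t$.

If $|y|\le4\sqrt{t\log n}$ and $|y-y'|\le2\sqrt{t/\log n}$, then $\gamma_t(y)\lesssim\gamma_t(y')$. Insert this bound in the sums over images that define $P_t\rho_0$, $P_t(1-\rho_0)$ and $\Theta_t$. For the last one, use
\[
\int_0^t\gamma_r(y)\,dr=\int_0^\infty w\,\gamma_t(|y|+w)\,dw .
\]
Arguments of $\gamma_t$ larger than $4\sqrt{t\log n}$ in absolute value contribute $O(1/n)$ in total. Hence each of the three functions is, at $u$, at most $C$ times its value at $v$, plus $C/n$. We conclude because $\chi(\rho)\asymp\min(\rho,1-\rho)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection{Martingale decomposition}
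We use the random time change representation \cite[Chapter 6]{ek}. Let $N_b^\pm$ and $N^{z,\pm}$ be unit rate Poisson processes, independent of each other and of $\eta_0$. Write $\tilde N(u)=N(u)-u$. The numbers of jumps to the right and to the left across the bond $b$ are $N_b^\pm(A_b^\pm(s))$, where
\begin{gather*}
A_b^\pm(s)=\int_0^sR_b^\pm(\eta_{s'})\,ds',\\
R_b^+(\eta)=\eta(b)(1-\eta(b+1)),\qquad R_b^-(\eta)=\eta(b+1)(1-\eta(b)).
\end{gather*}
At the boundary we use macroscopic time. The numbers of particles created and removed at $x_z$ up to time $tn^2$ are $N^{z,\pm}(A^{z,\pm}(t))$, where
\[
A^{z,+}(t)=\alpha_z(nt-J^z(t)),\quad A^{z,-}(t)=(1-\alpha_z)J^z(t),\quad J^z(t)=n\int_0^t\eta_{sn^2}(x_z)\,ds .
\]
Define the martingales
\[
M_b^\pm=\tilde N_b^\pm(A_b^\pm),\qquad M_b=M_b^+-M_b^-,\qquad M^z=\tilde N^{z,+}(A^{z,+})-\tilde N^{z,-}(A^{z,-}).
\]

A family $g=(g_r)_{r\in(0,2]}$ of smooth functions on $[0,1]$ is a \emph{regular kernel} if
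\[
\|\p_ug_r\|_1+r^{1/2}\|\p_ug_r\|_\infty+r^{3/4}\|\p_u^2g_r\|_2+r^{5/4}\|\p_r\p_ug_r\|_2\lesssim1 .
\]
By \eqref{s-b}, the family $T_\cdot f=(T_rf)_r$ is regular when $\|f\|_{\BV}\lesssim1$. So is a fixed affine function. For $t\le1$ put
\begin{align*}
\mc M_t(g)&=\sum_b\int_0^t\big[g_{t-s+\eps}(\tfrac{b+1}n)-g_{t-s+\eps}(\tfrac bn)\big]\,dM_b(sn^2),\\
\mc N_t(g)&=\sum_z\int_0^tg_{t-s+\eps}(\tfrac{x_z}n)\,dM^z(s),\\
W^\circ_t(g)&=\int_0^t\!\!\int_0^1\sqrt{2\chi(\rho(s,u))}\,\p_ug_{t-s}(u)\,\xi(ds,du).
\end{align*}
Finally, let $\pi_t(f)=\sum_xf(x/n)\eta_{tn^2}(x)$.

\begin{lemma}\label{dynkin}
For any initial measure, $t\le1$ and $\|f\|_{\BV}\lesssim1$,
\begin{equation}\label{dyn}
\pi_t(f)=\pi_0(T_tf)+n\sum_z\alpha_z\int_0^tT_rf(z)\,dr+\mc M_t(T_\cdot f)+\mc N_t(T_\cdot f)+O(\log n),
\end{equation}
where the bound on the error is deterministic.
\end{lemma}

\begin{proof}
Let $\phi=T_{r+\eps}f$ and apply $n^2\mc L_n$ to $\sum_x\phi(x/n)\eta(x)$. At the sites $2\le x\le n-2$, the discrete Laplacian of $\phi$ differs from $\phi''(x/n)$ by at most the integral of $|\phi'''|$ over $[\frac{x-1}n,\frac{x+1}n]$. Since $\phi'(0)=\phi(0)$, the coefficient of $\eta(1)$ is
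\[
n^2\big(\phi(\tfrac2n)-\phi(\tfrac1n)\big)-n\phi(\tfrac1n)=O(\|\phi'\|_\infty+\|\phi''\|_\infty).
\]
The same holds at $n-1$. The result is therefore
\[
\sum_x\phi''(\tfrac xn)\eta(x)+n\sum_z\alpha_z\phi(z)+O\big(\|\phi'\|_\infty+\|\phi''\|_\infty+\|\phi'''\|_1\big).
\]
By \eqref{s-b} the error is $O(1/(r+\eps))$, and its integral in $r$ is $O(\log n)$. Now apply Dynkin's formula to $s\mapsto\pi_s(T_{t-s+\eps}f)$. By \eqref{riem}, removing $\eps$ from the terms other than the martingales costs $O(1)$.
\end{proof}

Subtracting expectations in \eqref{dyn}, we get
\begin{equation}\label{cent}
\sqrt n\,\big[\Y^n_t(f)-\Y^n_0(T_tf)\big]=\mc M_t(T_\cdot f)+\mc N_t(T_\cdot f)+O(\log n).
\end{equation}
Next take expectations in \eqref{dyn} on successive unit time intervals, and sum the errors using the decay in \eqref{s-c}. For every initial measure and \emph{all} $t\ge0$ this gives
\begin{equation}\label{mean1}
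\Big|\E\pi_t(f)-\E\pi_0(T_tf)-n\sum_z\alpha_z\int_0^tT_rf(z)\,dr\Big|\lesssim\|f\|_{\BV}\log n .
\end{equation}
Under \eqref{H} it follows, by \eqref{ibp}, that
\begin{equation}\label{mean2}
\sup_{t\ge0}\Big|\E\pi_t(f)-n\int_0^1f(u)\rho(t,u)\,du\Big|\lesssim\|f\|_{\BV}\log n .
\end{equation}

\subsection{The two couplings}
Assumption \ref{ass} is in force from here to the end of Section \ref{s6}.

\begin{proposition}[Bulk]\label{bulk}
The process can be coupled with a white noise $\xi$, independent of $\eta_0$ and the four processes $N^{z,\pm}$ jointly, so that
\[
\mc M_t(g)-\sqrt n\,W^\circ_t(g)=\Oe
\]
for every regular kernel $g$ and every grid time $t$, with uniform constants.
\end{proposition}

\begin{proposition}[Boundary]\label{bdry}
This coupling can be extended so that $(\xi,B^0,B^1)$ is a noise independent of $\eta_0$ and
\[
\sup_{t\le1}|M^z(t)-X^z(t)|=\Oe,\qquad\text{where}\quad X^z(t)=\sqrt n\int_0^t\sqrt{v_z(s)}\,dB^z_s .
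\]
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
We first show that $\sqrt n\,\mc E_n(1)=\Oe$. For bounded $n$ any coupling will do, so we may take $n$ large. By \eqref{ibp} it suffices to consider $f=\one_w$.

Let $t$ be a grid time and let $nw$ be an integer. By \eqref{cent}, the quantity $\sqrt n\,[\Y^n_t(f)-\Y^n_0(T_tf)-W_t(f)]$ equals, up to $O(\log n)$,
\begin{align*}
\big[\mc M_t(T_\cdot f)-\sqrt n\,W^\circ_t(T_\cdot f)\big]&+\sum_z\int_0^tT_{t-s+\eps}f(\tfrac{x_z}n)\,d(M^z-X^z)(s)\\
&+\sum_z\int_0^t\big[T_{t-s+\eps}f(\tfrac{x_z}n)-T_{t-s}f(z)\big]\,dX^z(s).
\end{align*}
The first term is $\Oe$ by Proposition \ref{bulk}. The second is $\Oe$ by an integration by parts, \eqref{s-c} and Proposition \ref{bdry}. The third is Gaussian with integrand $O(1\wedge\sqrt{\eps/(t-s)})$, so its variance is $O(1)$. The maximum over these $O(n^3)$ pairs $(t,w)$ is therefore $\Oe$.

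Now let $t$ vary by at most $\eps$ and $w$ by at most $1/n$. Then $\pi_t(\one_w)$ changes by at most one plus the number of jumps across two given edges in one unit of microscopic time. This number is dominated by a Poisson variable of bounded mean. The quantity $\sqrt n\,\Y_0^n(T_t\one_w)$ changes by $O(1)$, by \eqref{riem}. The oscillation of $\sqrt n\,W_t(\one_w)$ has uniformly Gaussian tails, by \eqref{holder} and chaining. Hence $\sqrt n\,\mc E_n(1)=\Oe$.

For $i\in\mathbb N$ the law of $\eta_{in^2}$ is strongly Rayleigh; see Section \ref{s8}. By \eqref{mean2}, it satisfies \eqref{H} with the profile $\rho(i,\cdot)$ and a constant that does not depend on $i$. So the coupling above is available on each interval $[i,i+1]$. We sample these couplings successively, each one conditionally on $\eta_{in^2}$. Each new piece of noise is then independent of the whole past, and the pieces form a noise independent of $\eta_0$.

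Let $\mc R^i_t(f)$ be the error $\Y^n_t(f)-\Y^n_i(T_{t-i}f)$ minus the Gaussian integral \eqref{W} taken over $[i,t]$. For $t\in[j,j+1]$ the total error is
\[
\mc R^j_t(f)+\sum_{i<j}\mc R^i_{i+1}(T_{t-i-1}f).
\]
By \eqref{s-c}, $\sqrt n\,\mc E_n(T)$ is at most $C$ times a maximum of at most $T+1$ variables, each of which is $\Oe$. Thus $\E\exp(c\sqrt n\,\mc E_n(T))\le(T+1)n^C$, and \eqref{bound} follows from Markov's inequality.\qed

\section{Proof of Proposition \ref{bulk}}\label{s5}

\subsection{One dyadic step}

\begin{lemma}\label{quant}
Let $\Pi',\Pi''$ be independent Poisson variables with means $a',a''\ge0$, and let $\sigma',\sigma''>0$. Write $\Pi,a,\sigma$ for the respective sums. There is a standard normal variable $Z$, independent of $\Pi$ and determined by $\Pi',\Pi''$ and an independent uniform variable, such that
\[
\Delta=\Pi'-a'-\frac{\sigma'}\sigma(\Pi-a)-\sqrt{\frac{\sigma'\sigma''}\sigma}\,Z
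\]
satisfies
\[
\log\E e^{\lambda\Delta}\le C\lambda^2\big(1+h(a',\sigma')+h(a'',\sigma'')\big)\qquad\text{for }|\lambda|\le c .
\]
Similarly, there is a standard normal $Z_0$, determined by $\Pi$ and a uniform variable, such that $\Delta_0=\Pi-a-\sqrt\sigma Z_0$ satisfies $\log\E e^{\lambda\Delta_0}\le C\lambda^2(1+h(a,\sigma))$ for $|\lambda|\le c$.
\end{lemma}

\begin{proof}
Let $S$ be binomial with parameters $(\nu,p)$, obtained from a standard normal $Z$ by the quantile transform. We claim that
\begin{equation}\label{tus}
\big|S-\nu p-\sqrt{\nu p(1-p)}\,Z\big|\le1+Z^2 .
\end{equation}
We may assume $\nu\ge1$ and $0<p<1$. For $y\in[0,\nu]$ put
\[
\mathsf v(y)=y\Big(1-\frac y\nu\Big),\qquad \Psi(y)=\operatorname{sgn}(y-\nu p)\Big(2\int_{\nu p}^y\frac{y-w}{\mathsf v(w)}\,dw\Big)^{1/2}.
\]
The integral is $\nu$ times the relative entropy of Bernoulli$(y/\nu)$ with respect to Bernoulli$(p)$. Let $\Phi$ be the standard normal distribution function. The theorem of Zubkov and Serov \cite{zs} states that
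\[
\PP[S\le k-1]\le\Phi(\Psi(k))\le\PP[S\le k]\qquad\text{for }0<k<\nu .
\]
For $k=0$ and $k=\nu$ this follows from $\Phi(-y)\le e^{-y^2/2}$, $y\ge0$.

Let $y$ solve $\Psi(y)=Z$, or let $y$ be the corresponding endpoint if $Z$ is outside the range of $\Psi$. Then $|y-S|\le1$, and $y-\nu p$ has the sign of $Z$. Write $d=|y-\nu p|$ and $v=\mathsf v(\nu p)$. Since $\mathsf v$ is $1$-Lipschitz, $Z^2\ge d^2/(v+d)$. If $d<v$, then $y$ is not an endpoint and $Z^2\le d^2/(v-d)$. Whether or not $d<v$, it follows that $\big|d-\sqrt v\,|Z|\big|\le Z^2$. This proves \eqref{tus}.

Given $\Pi$, the variable $\Pi'$ is binomial with parameters $\Pi$ and $p=a'/a$; if $a=0$ take $p=\sigma'/\sigma$. Let $Z$ be its conditional randomized quantile transform. Then
\[
\Delta=(\Pi'-p\Pi)-\sqrt{\sigma'\sigma''/\sigma}\,Z+(p-\sigma'/\sigma)(\Pi-a).
\]
Let $D$ be the distance between the plane vectors $(\sqrt{a'},\sqrt{a''})$ and $(\sqrt{\sigma'},\sqrt{\sigma''})$, so that $D^2=h(a',\sigma')+h(a'',\sigma'')$. The partial derivatives of $xy/\sqrt{x^2+y^2}$ are bounded by one. Also, $|p-\sigma'/\sigma|$ is at most the sine of the angle between the two vectors. Hence
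\[
\big|\sqrt{p(1-p)a}-\sqrt{\sigma'\sigma''/\sigma}\big|\le2D,\qquad \sqrt a\,|p-\sigma'/\sigma|\le D .
\]
Put $U=1+|Z|+|\sqrt\Pi-\sqrt a|$. By \eqref{tus} and $|\Pi-a|\le U^2+2\sqrt a\,U$, we get $|\Delta|\lesssim U^2+DU$. Chernoff's bound gives $\E e^{cU^2}\lesssim1$. Since $\E\Delta=0$, for small $|\lambda|$ we have
\[
\E e^{\lambda\Delta}\le1+\lambda^2\,\E\big[\Delta^2e^{|\lambda\Delta|}\big]\le1+C\lambda^2(1+D^2)e^{C\lambda^2D^2}\le e^{C'\lambda^2(1+D^2)} .
\]
For $\Delta_0$, let $\nu\to\infty$ with $\nu p=a$ in \eqref{tus}. This gives $|\Pi-a-\sqrt aZ_0|\le1+Z_0^2$, and the same argument applies.
\end{proof}

\subsection{The construction}
Time is microscopic in the rest of this section. We describe the construction for the sign $+$ and drop the sign from the notation. It is carried out simultaneously for the sign $-$. For integers $0\le k<n^2$ put
\begin{gather*}
a_b(k)=A_b(k+1)-A_b(k),\qquad \sigma_b(k)=\chi(\rho(k\eps,b/n))+1/n,\\
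\Pi_b(k)=N_b(A_b(k+1)+1)-N_b(A_b(k)+1).
\end{gather*}
If $I$ is an interval of bonds, a subscript $I$ on these quantities denotes the sum over $b\in I$.

Let $\mc G_k$ be the $\sigma$-field generated by $\eta_0$, the entire processes $N^{z,\pm}$, each $N_b^\pm$ up to its internal time $A_b^\pm(k)+1$, and the uniform variables used in the steps before $k$. Since $R_b^\pm\le1$, the trajectory of $\eta$ up to time $k+1$ is $\mc G_k$-measurable. In particular, so is $a_b(k)$. By induction on $k$, the unrevealed parts of the $N_b^\pm$ are independent Poisson processes, independent of $\mc G_k$. Therefore, \emph{given $\mc G_k$, the $\Pi_b^\pm(k)$ are independent Poisson variables with means $a_b^\pm(k)$}.

Let $L_k=\max(1,\lfloor\sqrt{k/\log n}\rfloor)$. Let $\mc P_0=\mc P_0(k)$ be a partition of the bonds into intervals with sizes in $[L_k,2L_k)$. Split every $I\in\mc P_d$ that is not a singleton into two intervals $I',I''$ whose sizes differ by at most one. These intervals form $\mc P_{d+1}$. The members of $\mc P_d$ have size $\asymp L_k2^{-d}$. By Lemma \ref{harnack}, the values $\sigma_b(k)$ within any one of these intervals are comparable.

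Apply Lemma \ref{quant} conditionally on $\mc G_k$, with fresh uniform variables. We obtain $Z_{0,I}$ and $\Delta_{0,I}$ for each $I\in\mc P_0$, and $Z_I$ and $\Delta_I$ for each interval that is split. Define, from the top down,
\[
G_I=\sqrt{\sigma_I}\,Z_{0,I}\quad(I\in\mc P_0),\qquad
G_{I'}=\frac{\sigma_{I'}}{\sigma_I}G_I+\sqrt{\frac{\sigma_{I'}\sigma_{I''}}{\sigma_I}}\,Z_I,\qquad G_{I''}=G_I-G_{I'} .
\]
Given everything used at the earlier levels, the splits of the counts at one level are independent binomials. So all the variables $Z$ are independent standard normals. The values $G_b^\pm(k)$ on singletons are thus independent centered Gaussians with variances $\sigma_b(k)$. They are independent of $\mc G_k$ and measurable with respect to $\mc G_{k+1}$. Using further independent randomness, choose a white noise $\xi$ such that
\begin{equation}\label{xi}
\xi\big([k\eps,(k+1)\eps]\times[\tfrac bn,\tfrac{b+1}n]\big)=n^{-3/2}\,\frac{G_b^+(k)-G_b^-(k)}{\sqrt{2\sigma_b(k)}} .
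\end{equation}
It is independent of $\mc G_0$, as required.

\subsection{The error}
Fix a regular kernel $g$ and a grid time $t=m\eps>0$. For $s\in[0,m]$ put
\[
\ell_s=\sqrt{m-s+1},\qquad \varphi_s(b)=g_{\eps\ell_s^2}(\tfrac{b+1}n)-g_{\eps\ell_s^2}(\tfrac bn).
\]
Then $\mc M_t(g)=\sum_b\int_0^m\varphi_s(b)\,dM_b(s)$. With norms taken for the counting measure on bonds, and $\nabla$ the discrete gradient, regularity gives
\begin{equation}\label{phi}
\|\varphi_s\|_1\lesssim1,\qquad\|\varphi_s\|_\infty\lesssim\ell_s^{-1},\qquad\|\nabla\varphi_s\|_2^2\lesssim\ell_s^{-3},\qquad\|\p_s\varphi_s\|_2^2\lesssim\ell_s^{-5}.
\end{equation}
In particular $\|\varphi_s\|_2^2\lesssim\ell_s^{-1}$. We will often use that $\sum_{k<m}\ell_k^{-1}(1+k)^{-1/2}\lesssim1$.

\smallskip
\emph{Step 1: from $M_b$ to $\Pi_b$.} Replacing $\varphi_s$ by $\varphi_{\lfloor s\rfloor}$ changes $\mc M_t(g)$ by a martingale with bounded jumps and bounded bracket. Let $\Xi_b(k)=\tilde N_b(A_b(k)+1)-\tilde N_b(A_b(k))$. Then
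\[
\Pi_b(k)-a_b(k)=M_b^+(k+1)-M_b^+(k)+\Xi_b(k+1)-\Xi_b(k).
\]
For fixed $k$, the strong Markov property shows that the $\Xi_b(k)$ are independent centered Poisson variables of parameter one. After a summation by parts, their contribution is $\sum_{k\le m}\sum_bd_k(b)\Xi_b(k)$, where $\sum_k\|d_k\|_2\lesssim1$ by \eqref{phi}. Each variable $\sum_bd_k(b)\Xi_b(k)/\|d_k\|_2$ has a bounded exponential moment. By Jensen's inequality, so does the whole contribution.

\smallskip
\emph{Step 2: from $\Pi_b$ to $G_b$.} Fix $k<m$. Let $\bar\varphi_I$ be the average of $\varphi_k$ over $I$ with weights $\sigma_b(k)$, and let $\hat\varphi_I=\bar\varphi_{I'}-\bar\varphi_{I''}$. The weighted Haar expansion gives
\begin{equation}\label{haar}
S_k:=\sum_b\varphi_k(b)\big(\Pi_b(k)-a_b(k)-G_b(k)\big)=\sum_{I\in\mc P_0}\bar\varphi_I\Delta_{0,I}+\sum_{d\ge0}\sum_{I\in\mc P_d}\hat\varphi_I\Delta_I,
\end{equation}
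where the last sum omits singletons.

Since the weights within an interval are comparable, $|\bar\varphi_I|\lesssim|I|^{-1}\sum_{b\in I}|\varphi_k(b)|$. Moreover, $|\hat\varphi_I|$ is at most the oscillation of $\varphi_k$ on $I$. With $y_d=L_k2^{-d}/\ell_k$, the bounds \eqref{phi} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{coef}
\sum_{I\in\mc P_d}\hat\varphi_I^2\lesssim\frac{\min(y_d,y_d^{-2})}{\ell_k^2},\qquad
\sum_{I\in\mc P_0}\bar\varphi_I^2\lesssim\frac1{\ell_kL_k},\qquad \max_{I\in\mc P_0}\bar\varphi_I^2\lesssim\frac1{\ell_k^2}.
\end{equation}
Let $\vartheta_d=c\min(y_d,1/y_d)^{1/4}$, with $c$ so small that $\sum_d\vartheta_d\le1/2$. Note that $|\hat\varphi_I|\lesssim\vartheta_d$ for $I\in\mc P_d$. Given $\mc G_k$, the terms of \eqref{haar} that belong to one level are independent. Apply H\"older's inequality across the levels, with weight $1/2$ for the first sum and weights $\vartheta_d$ for the others. Lemma \ref{quant} then yields, for $|\lambda|\le c$,
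\[
\E[e^{\lambda S_k}\mid\mc G_k]\le e^{C\lambda^2V_k},\qquad V_k=\sum_{d\ge0}\sum_{I\in\mc P_d}\omega_I(k)\big(1+h(a_I(k),\sigma_I(k))\big).
\]
Here $\omega_I=\bar\varphi_I^2$ for $I\in\mc P_0$, and $\omega_{I'}=\omega_{I''}=\hat\varphi_I^2/\vartheta_d$ for the two halves of $I\in\mc P_d$. These weights are deterministic. Summing geometric series in \eqref{coef}, we find
\begin{equation}\label{weights}
\begin{gathered}
\sum_d\sum_{I\in\mc P_d}|I|\,\omega_I(k)\lesssim\frac1{\ell_k},\qquad
\sum_d\max_{I\in\mc P_d}\omega_I(k)\lesssim\frac1{\ell_k^2},\\
\sum_{k<m}\sum_d\sum_{I\in\mc P_d}\omega_I(k)\lesssim\sum_{k<m}\Big(\frac1{\ell_k^2}+\frac1{\ell_kL_k}\Big)\lesssim\log n .
\end{gathered}
\end{equation}

Proposition \ref{multi} below shows that \eqref{weights} implies $\sum_kV_k=\Oe$. Since $V_k$ is $\mc G_k$-measurable, $\E\exp\sum_k(\lambda S_k-C\lambda^2V_k)\le1$. The Cauchy--Schwarz inequality, with $\lambda$ small and of either sign, gives $\sum_kS_k=\Oe$.

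\smallskip
\emph{Step 3: from $G_b$ to $\xi$.} By \eqref{xi}, the difference
\[
\sum_{k<m}\sum_b\varphi_k(b)\big(G_b^+(k)-G_b^-(k)\big)-\sqrt n\,W_t^\circ(g)
\]
is a centered Gaussian variable. Its variance is $n$ times the squared $L^2(ds\,du)$ distance between $\sqrt{2\chi(\rho)}\,\p_ug_{t-s}$ and the step function with values $n\varphi_k(b)\sqrt{2\sigma_b(k)}$. There are four contributions.
\begin{itemize}
\item The last time step contributes $O(1)$.
\item The strips $u<1/n$ and $u>1-1/n$ contribute $O(\int_\eps^1dr/r)=O(\log n)$.
\item The variation of $\p_ug$ within the cells contributes $O(\sum_k\ell_k^{-3})=O(1)$.
\item On a cell, $h(\chi(\rho),\sigma_b(k))\lesssim(1+k)^{-1/2}$, by the bounds on the derivatives of $\rho$. This contributes $O(\sum_k\ell_k^{-1}(1+k)^{-1/2})=O(1)$.
\end{itemize}
The variance is thus $O(\log n)$. The three steps together prove the proposition.\qed

\section{Proof of Proposition \ref{bdry}}\label{s6}

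Time is macroscopic in this section, and $\mc H=\sigma(\eta_0,\xi)$.

\subsection{The clock of a reservoir}
The functions $f_0(u)=(2-u)/3$ and $f_1(u)=(1+u)/3$ satisfy $f_z=\int_0^\infty p_r(\cdot,z)\,dr$. For $z,y\in\{0,1\}$ define
\begin{gather*}
\psi^z_r=f_z-T_rf_z=\int_0^rp_s(\cdot,z)\,ds,\qquad
\kappa^{zy}(r)=p_{r+\eps}(\tfrac{x_y}n,z)\lesssim(r+\eps)^{-1/2},\\
F^z(t)=\sqrt n\,\Y^n_0(\psi^z_t)+\sqrt n\,W^\circ_t(\psi^z).
\end{gather*}
The process $F^z$ is $\mc H$-measurable, and $F^z(0)=0$.

\begin{lemma}\label{clock}
In the coupling of Proposition \ref{bulk}, uniformly over grid times $t$,
\begin{equation}\label{J}
J^z(t)=n\int_0^t\rho(s,z)\,ds+F^z(t)+\sum_y\int_0^t\kappa^{zy}(t-s)M^y(s)\,ds+\Oe .
\end{equation}
Moreover, with the maximum taken over $z$ and over grid times $s<t$,
\[
\Lambda:=\log n+\max\frac{|F^z(t)-F^z(s)|^2}{n(t-s)^{3/2}}=\Oe .
\]
\end{lemma}

\begin{proof}
Since $f_z$ is affine, $n^2\mc L_n\sum_xf_z(x/n)\eta(x)$ equals $-n\eta(x_z)+O(1)$ plus a constant. Dynkin's formula gives
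\[
J^z(t)-\E J^z(t)=\sqrt n\,\big[\Y^n_0(f_z)-\Y^n_t(f_z)\big]+\mc M_t(f_z)+\mc N_t(f_z)+O(1).
\]
By \eqref{cent} this equals $\sqrt n\,\Y^n_0(\psi^z_t)+\mc M_t(\psi^z)+\mc N_t(\psi^z)+O(\log n)$. Apply Proposition \ref{bulk} to the regular kernel $\psi^z$, and integrate by parts in $\mc N_t(\psi^z)$. The resulting boundary terms are $O(|M^y(t)|/n)=\Oe$. By \eqref{compare} below, $\E J^z(t)=n\int_0^t\rho(s,z)\,ds+O(\log n)$. This proves \eqref{J}.

Let $\delta=t-s\ge\eps$. The function $\psi^z_t-\psi^z_s=T_s\psi^z_\delta$ is nonnegative. Its $L^1$ norm is at most $\delta$, and its $\BV$ norm is $O(\sqrt\delta)$. By \eqref{riem}, the sum of its squares over the points $x/n$ is $O(n\delta^{3/2})$. Hoeffding's inequality applies to $\eta_0$ by negative association; see \eqref{NA}. So the increment of the first term of $F^z$ is subgaussian with variance parameter $O(n\delta^{3/2})$.

By \eqref{s-a}, $\|\p_u\psi^z_r\|_2\lesssim\int_0^rs^{-3/4}\,ds\lesssim r^{1/4}$. By \eqref{energy}, the increment of the Gaussian term has variance at most
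\[
Cn\Big(\|\psi^z_\delta\|_2^2+\int_0^\delta\|\p_u\psi^z_r\|_2^2\,dr\Big)\lesssim n\delta^{3/2}.
\]
Taking the maximum over the pairs of grid times finishes the proof.
\end{proof}

\subsection{The construction}
Start from $\eta_0$ and an independent noise $(\xi,B^0,B^1)$. We will construct the four boundary Poisson processes from these. In Steps 1--4 we work conditionally on $\mc H$.

\smallskip
\emph{Step 1: the effect of the bulk on the clock.} If $\Lambda>(c_*/2)^4n$, put $\tilde F^z=0$. Otherwise, let $\tilde F^z$ interpolate $F^z$ linearly between grid times from $0$ to $1$ whose spacings lie in $[\Lambda/n,3\Lambda/n]$. In both cases the definition of $\Lambda$ gives
\[
|\tilde F^z-F^z|\lesssim\Lambda\ \text{ at grid times},\qquad |\tilde F^z(t)-\tilde F^z(s)|\lesssim\sqrt{n\Lambda}\,|t-s|^{3/4},
\]
and $|d\tilde F^z/dt|\le c_*n/2$. The process $X^z$ is a Brownian motion run with the clock $\bar a^z(t)=n\int_0^tv_z$. Define a new clock by $a^z=\bar a^z+(1-2\alpha_z)\tilde F^z$. Both clocks have derivative $\asymp n$.

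A Brownian motion run with a clock $a$ has the L\'evy expansion
\[
Z_*\,\frac{a(t)}{\sqrt{a(1)}}+\sum_IZ_I\,S^a_I(t),
\]
with independent standard normal coefficients. The sum is over the dyadic subintervals $I$ of $[0,1]$. Write $I',I''$ for the halves of $I$ and $a(I)$ for the increment of $a$ on $I$. The function $S^a_I$ vanishes outside the interior of $I$, is affine in $a(t)$ on each half, and equals $\sqrt{a(I')a(I'')/a(I)}$ at the midpoint.

Let $\hat X^z$ be the process with the same coefficients as $X^z$ and with the clock $a^z$. The increments of the two clocks on subintervals of $I$ differ by $O(\sqrt{n\Lambda}\,|I|^{3/4})$. The value $S_I^a(t)$ is a Lipschitz function of such increments, with constant $O((n|I|)^{-1/2})$. Hence $|S_I^{a^z}-S_I^{\bar a^z}|\lesssim\sqrt\Lambda\,|I|^{1/4}$, and the first terms are compared in the same way. Therefore
\begin{equation}\label{e1}
\sup_{t\le1}|\hat X^z-X^z|\lesssim\sqrt\Lambda\,\Big(|Z_*|+\sum_{j\ge0}2^{-j/4}\max_{|I|=2^{-j}}|Z_I|\Big)=\Oe,
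\end{equation}
because the last factor has Gaussian tails. Given $\mc H$, the processes $\hat X^0$ and $\hat X^1$ are independent Brownian motions with clocks $a^0$ and $a^1$. From now on we use the filtration generated by $\mc H$ and these two processes.

\smallskip
\emph{Step 2: the effect of the reservoirs on the clock.} Put
\[
\zeta^z(t)=\sum_y\int_0^t\kappa^{zy}(t-s)\,d\hat X^y(s),\qquad \mc V=\frac1n\sum_z\int_0^1\zeta^z(t)^2\,dt .
\]
Given $\mc H$, the process $\zeta/\sqrt n$ is a centered Gaussian element of $L^2$. Its covariance operator has trace $O(\int_0^1(r+\eps)^{-1}dr)=O(\log n)$. By Young's inequality, its operator norm is $O(\max\|\kappa^{zy}\|_1^2)=O(1)$. Diagonalizing it gives $\mc V=\Oe$.

Our prediction of $J^z$ is
\[
\tilde J^z(t)=n\int_0^t\rho(s,z)\,ds+\tilde F^z(t)+\int_0^t\zeta^z(s)\,ds .
\]
Its last term equals $\sum_y\int_0^t\kappa^{zy}(t-s)\hat X^y(s)\,ds$. Define
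\[
\check X^z(t)=\int_0^t\Big(1+(1-2\alpha_z)\frac{\zeta^z(s)}{\dot a^z(s)}\Big)_+^{1/2}\,d\hat X^z(s),\qquad \check A^z=\langle\check X^z\rangle .
\]
Since $|(1+y)_+^{1/2}-1|\le|y|$, the bracket of $\check X^z-\hat X^z$ is $O(\mc V)$. Also $0\le(1+y)_+-(1+y)\le y^2$. Thus
\begin{equation}\label{e2}
\sup_{t\le1}|\check X^z-\hat X^z|=\Oe,\qquad \check A^z(t)=\alpha_znt+(1-2\alpha_z)\tilde J^z(t)+O(\mc V).
\end{equation}

\smallskip
\emph{Step 3: creations and removals.} Cut $[0,1]$ into pieces at the times $\tau$ when $\check A^z$ first reaches $0,1,2,\dots$. We give each piece a sign, and we write $\check A^{z,\pm}$ for the part of $\check A^z$ accumulated in the pieces of sign $\pm$. The piece starting at $\tau$ receives the sign $-$ if
\[
\check A^{z,-}(\tau)<(1-\alpha_z)\tilde J^z(\eps\lfloor\tau/\eps\rfloor),
\]
and the sign $+$ otherwise. Let $\check X^{z,\pm}$ be $\pm$ the integral of $d\check X^z$ over the pieces of sign $\pm$. Then $\check X^z=\check X^{z,+}-\check X^{z,-}$.

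These four continuous martingales are orthogonal. Knight's theorem \cite[Chapter V]{ry} gives, on an extension of the space, independent standard Brownian motions $B^{z,\pm}$ such that $\check X^{z,\pm}=B^{z,\pm}(\check A^{z,\pm})$. Since this holds conditionally on $\mc H$, they are jointly independent of $\mc H$.

\smallskip
\emph{Step 4: the Poisson processes.} By \cite{kmt} (see \cite[Section 7.5]{ek}), a standard Brownian motion $B$ and a unit rate Poisson process $N$ can be coupled with $\sup_{u\le n}|\tilde N(u)-B(u)|=\Oe$. With fresh randomness, attach such a process $N^{z,\pm}$ to each $B^{z,\pm}$. These four Poisson processes are independent of each other and of $\mc H$.

The triple $(\eta_0,\xi,(N^{z,\pm}))$ therefore has the same product law as in Proposition \ref{bulk}. We glue the two probability spaces along this triple. On the resulting space, $\eta$ is the exclusion process, $(\xi,B^0,B^1)$ is a noise independent of $\eta_0$, and all the estimates above hold.

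\subsection{The error}
Let
\[
\mathsf E=\max_z\sup_{t\le1}|M^z(t)-\check X^z(t)|,\qquad \mathsf D=1+\mc V+\max_z\max_{t\text{ grid}}|J^z(t)-\tilde J^z(t)| .
\]
By \eqref{J}, \eqref{e2} and the integrability of $\kappa^{zy}$,
\begin{equation}\label{loop}
\mathsf D\le C\mathsf E+\Oe .
\end{equation}
We claim that $|\check A^{z,\pm}-A^{z,\pm}|\lesssim\mathsf D$ on $[0,1]$. We have $A^{z,+}+A^{z,-}=\alpha_znt+(1-2\alpha_z)J^z$. So \eqref{e2} gives
\begin{equation}\label{total}
|\check A^z-A^{z,+}-A^{z,-}|\lesssim\mathsf D
\end{equation}
at grid times. This extends to all times, because $\check A^z$ is monotone and the true clocks move by at most $1/n$ between grid times.

If $\tau\le t$ is the start of the last piece of sign $-$, then
\[
\check A^{z,-}(t)\le\check A^{z,-}(\tau)+1\le A^{z,-}(\tau)+C\mathsf D\le A^{z,-}(t)+C\mathsf D .
\]
If $\tau\le t$ is the start of the last piece of sign $+$, then $\check A^{z,-}(\tau)\ge A^{z,-}(\tau)-C\mathsf D$. By \eqref{total},
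\[
\check A^{z,+}(t)\le\check A^{z,+}(\tau)+1\le A^{z,+}(t)+C\mathsf D .
\]
These upper bounds are trivial if there is no such piece. Together with \eqref{total} they imply the lower bounds, and the claim follows.

For a standard Brownian motion $B$ and a fixed $\delta>0$,
\[
\sup_{0\le u\le n,\ u'\ge0}\big(|B(u)-B(u')|-\delta|u-u'|\big)=\Oe,
\]
with constants depending on $\delta$. Indeed, the maximum of a Brownian motion with negative drift has exponential tails, and we take a union bound over unit intervals of $u$. Since $A^{z,\pm}\le n$, Step 4 and the claim give $\mathsf E\le C\delta\mathsf D+\Oe$, where $C$ does not depend on $\delta$. For small $\delta$, this and \eqref{loop} yield $\mathsf E=\Oe$. With \eqref{e1} and \eqref{e2}, the proof is complete.\qed

\section{Proof of Theorem \ref{lower} and of the corollaries}\label{s7}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $m=\lfloor c_1\log(nT)\rfloor$, where $c_1$ is small, and let $f=\one_{m/n}$. For every trajectory and every $t$, \eqref{riem} gives
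\[
\sqrt n\,|\Y^n_t(f)-\Y^n_0(T_tf)|\le2m+C .
\]
Put $\delta=C_1(m/n)^2$. Since $T\le e^n$, we have $\delta\le1/4$ once $c_1$ is small compared with $C_1^{-1/2}$. By \eqref{s-a}, $\|T_\delta f\|_2^2\lesssim\delta^{-1/2}(m/n)^2$. We fix $C_1$ so that $\|T_\delta f\|_2^2\le m/(2n)=\|f\|_2^2/2$.

Let $t_i=\frac12+i\delta$. Given the noise up to time $t_{i-1}$, the variable $\sqrt n\,W_{t_i}(f)$ is Gaussian. Its variance is at least $cm$, by \eqref{energy} and the last assertion of Lemma \ref{harnack}. Whatever its mean, it exceeds $4m$ in absolute value with conditional probability at least $e^{-Cm}$. This is at least $(nT)^{-1/2}$ if $c_1$ is small.

At least $T/(4\delta)$ of the times $t_i$, $i\ge1$, lie in $[0,T]$. For large $n$ we have $(nT)^{-1/2}T/(4\delta)\ge n$. So, with probability at least $1-e^{-n}$, some $\sqrt n\,|W_{t_i}(f)|$ exceeds $4m$. Since $\|f\|_{\BV}=2$, on this event $2\sqrt n\,\mc E_n(T)\ge2m-C\ge m$.
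\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem \ref{main} conditionally on $\eta_0$, with its step profile and $K=1$. By \eqref{mean1}, passing from the conditional centering to the centering under $\mu_n$ changes $\Y^n_t(f)-\Y^n_0(T_tf)$ by $O(\|f\|_{\BV}\log n/\sqrt n)$. This proves (a).

For (b), let $\rho'$ and $W'$ be built from the step profile, and let $W$ be built from $\rho_0$ with the same noise. For each $s>0$, the continuity of $p_s$ gives $\|\rho'(s,\cdot)-\rho(s,\cdot)\|_\infty\to0$ in probability. By \eqref{energy} and dominated convergence, $W'_t(\one_w)-W_t(\one_w)\to0$ in $L^2$ for each $(t,w)$. Both fields are Gaussian given $\eta_0$ and satisfy \eqref{holder}. Hence their difference is tight in the uniform topology, and it tends to zero uniformly on $[0,T]\times[0,1]$, in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
(a) Assumption \ref{ass} holds because $\rho_0\in\BV$. We use Sakhanenko's theorem \cite{sak}: for $n$ independent centered variables bounded by one, there are independent centered Gaussians with the same variances such that the maximal difference of partial sums is $\Oe$. The clocks $\sum_{x\le nw}\chi(\rho_0(x/n))$ and $n\int_0^w\chi(\rho_0)$ differ by $O(1)$. We thus obtain $\Y_0$ with $\sqrt n\sup_w|\Y^n_0(\one_w)-\Y_0(\one_w)|=\Oe$. Glue this coupling to that of Theorem \ref{main} along $\eta_0$, with conditional independence, and use \eqref{ibp} and \eqref{s-c}.

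(b) Letting $t\to\infty$ in \eqref{mean1} shows that $\mu_{ss}$ and $\bar\rho$ satisfy \eqref{H}. Start the stationary process at time $-t_0$, where $t_0=C\log n$ is so large that $\|T_{t+t_0}f\|_{\BV}\le\|f\|_{\BV}/n$ for all $t\ge0$. Apply Theorem \ref{main} from time $-t_0$, and extend the noise independently to earlier times. The remaining terms are $\Y^n_{-t_0}(T_{t+t_0}f)$ and $\Y_{-t_0}(T_{t+t_0}f)$. For $\|f\|_{\BV}\le1$ they are bounded by $n^{-1/2}$ and $n^{-1}\sup_w|\Y_{-t_0}(\one_w)|$ respectively. The last supremum has Gaussian tails.
\end{proof}

\section{Discrete equations}\label{s8}

Time is microscopic in this section.

\subsection{Negative association}
We use two results of Borcea, Br\"and\'en and Liggett \cite[Section 4]{bbl}. First, strongly Rayleigh measures are \emph{negatively associated}: increasing functions of disjoint sets of coordinates are negatively correlated. Second, the class is closed under products, marginals, limits, and the exchange of two coordinates with a given probability.

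The semigroup of a single reservoir acts by adding an independent Bernoulli coordinate, exchanging it with $\eta(x_z)$ with some probability, and discarding it. By Trotter's formula, our dynamics therefore preserves the strongly Rayleigh property, also when $\alpha=\beta=0$. In particular $\mu_{ss}$ is strongly Rayleigh.

Increasing functions of disjoint subfamilies of a negatively associated family are again negatively associated, and so are the variables $1-\eta(x)$. For a negatively associated family $(Y_i)$,
\begin{equation}\label{NA}
\E\prod_iF_i(Y_i)\le\prod_i\E F_i(Y_i)
\end{equation}
whenever the $F_i\ge0$ are all increasing or all decreasing.

Suppose that $S$ is a sum of negatively associated variables with values in $[0,1]$, and let $\bar S=\E S$. By \eqref{NA}, $\E e^{\lambda S}\le\exp(\bar S(e^\lambda-1))$ for all real $\lambda$. Since $y\log(y/\bar S)-y+\bar S\ge h(y,\bar S)$, Chernoff's bound gives $\PP[h(S,\bar S)>r]\le2e^{-r}$. Hence
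\begin{equation}\label{chern}
\E e^{h(S,\bar S)/2}\le3 .
\end{equation}
Now let $(S_i)$ be a negatively associated family of such sums, and let $w_i\in[0,1]$. Split $h(\cdot,\bar S_i)$ into an increasing and a decreasing nonnegative function. The Cauchy--Schwarz inequality, \eqref{NA}, Jensen's inequality and \eqref{chern} give
\begin{equation}\label{chern2}
\log\E\exp\Big(\frac14\sum_iw_ih(S_i,\bar S_i)\Big)\le(\log3)\sum_iw_i .
\end{equation}

\subsection{Means and correlations}
Let $q_s(x,y)$ be the kernel of the walk on $\Sigma_n$ that jumps to each neighbor at rate one and is killed at rate $1/n$ at $x_0$ and $x_1$. It is the kernel of the linear equation solved by $\bar\eta$, whose source term is $\alpha_z/n$ at $x_z$.

\begin{lemma}\label{disc}
Let $s\le n^2$. For any initial measure,
\begin{equation}\label{grad}
q_s(x,y)+\|\nabla q_s(x,\cdot)\|_1+\|\nabla\bar\eta_s\|_\infty\lesssim(1+s)^{-1/2}.
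\end{equation}
Under \eqref{H},
\begin{equation}\label{compare}
|\bar\eta_s(x)-\rho(s\eps,x/n)|\lesssim(1+s)^{-1/2}\log n .
\end{equation}
If the initial configuration is deterministic, then
\begin{equation}\label{cov}
|\operatorname{Cov}(\eta_s(x),\eta_s(x+1))|\lesssim(1+s)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The kernel $Q_s$ of the walk without killing is a sum of images of the kernel of the walk $\mathsf X$ on $\mathbb Z$. The latter is symmetric, unimodal and $O((1+s)^{-1/2})$. So $Q_s$ satisfies the first two bounds in \eqref{grad}. For $y\ge0$ we also have
\[
\int_0^s\big(\PP[\mathsf X_u=y]-\PP[\mathsf X_u=y+1]\big)\,du=\PP[\mathsf X_s>y].
\]
Summing over the images gives $\int_0^{n^2}|Q_u(x+1,y)-Q_u(x,y)|\,du\lesssim1$. Now write Duhamel's formula for $q_s$ and for $\bar\eta_s$ relative to $Q_s$. Since $q_s\le Q_s$, the boundary terms contribute $O(1/n)$ to each gradient in \eqref{grad}. This proves \eqref{grad}.

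For \eqref{compare} we may assume $s\ge1$. Let $d_s(x)=\bar\eta_s(x)-\rho(s\eps,x/n)$. By Taylor's formula, \eqref{hydro} and the bounds on the derivatives of $\rho$, the function $d$ solves the equation of the killed walk with a source term. This source is $O(s^{-3/2})$ in the interior and $O(s^{-1})$ at $x_0$ and $x_1$. By \eqref{grad}, its contribution over $[s/2,s]$ is $O(s^{-1/2})$.

It remains to bound $\sum_yq_{s/2}(x,y)d_{s/2}(y)$. Replacing $\rho(s\eps/2,y/n)$ by its average over $[\frac{y-1}n,\frac yn]$ costs $O(s^{-1/2})$. After this replacement the partial sums of $d_{s/2}$ are $O(\log n)$, by \eqref{mean2}. A summation by parts and \eqref{grad} give \eqref{compare}.

For \eqref{cov} we use the equation for the two-point correlation function; see \cite[Section 2.2]{gjmn}. With zero initial correlations it gives
\[
\operatorname{Cov}(\eta_s(x),\eta_s(x+1))=-\int_0^s\sum_b\mathsf q_{s-u}(b)\,(\nabla\bar\eta_u(b))^2\,du .
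\]
Here $\mathsf q_r(b)$ is the probability that the process with $\alpha=\beta=0$, started from two particles at $x$ and $x+1$, has particles at $b$ and $b+1$ at time $r$. By negative association and \eqref{grad},
\[
\mathsf q_r(b)\lesssim(1+r)^{-1/2}\big(q_r(x,b)+q_r(x+1,b)\big).
\]
The range $u\ge s/2$ contributes $O((1+s)^{-1/2})$, by \eqref{grad}. So does the range $u\le s/2$, because
\[
\int_0^s\sum_bq_{s-u}(x,b)(\nabla\bar\eta_u(b))^2\,du\le1 .
\]
Indeed, evaluate $\bar\eta_{s-r}$ at the position of the killed walk at time $r$, with the value $\alpha_z$ after killing at $x_z$. This is a martingale in $[0,1]$, and its expected bracket dominates the left-hand side.
\end{proof}

\subsection{Concentration of the jump rates}
Write $R_I=\sum_{b\in I}R_b^+$. The case of $R^-$ is symmetric.

\begin{lemma}\label{rates}
Let the initial configuration be deterministic, let $s\le n^2$, and let $\mc P$ be a family of disjoint intervals of bonds. There are functions $U_I\ge0$ of $\eta_s$ such that
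\[
h\Big(R_I(\eta_s),\sum_{b\in I}\chi(\bar\eta_s(b))\Big)\lesssim U_I+\frac{|I|}{\sqrt{1+s}},\qquad I\in\mc P,
\]
and $\log\E\exp(c\sum_Iw_IU_I)\lesssim\sum_Iw_I$ for all weights $w_I\in[0,1]$.
\end{lemma}

\begin{proof}
Let $\varsigma=\sum_{b\in I}\chi(\bar\eta_s(b))$ and $\delta=|I|/\sqrt{1+s}$. By \eqref{grad} and \eqref{cov}, $\E R_I=\varsigma+O(\delta)$. If $\bar\eta_s(b)\le1/2$, write $R_b^+=\eta(b)-\eta(b)\eta(b+1)$. Otherwise write $R_b^+=\eta'(b+1)-\eta'(b)\eta'(b+1)$, where $\eta'=1-\eta$.

Separate the products according to the parity of $b$. Then $R_I$ is a signed combination of six sums $S$ of negatively associated Bernoulli variables. Each has mean $\bar S\lesssim\varsigma+\delta$, by \eqref{grad}. Let $U_I$ be the sum of the six values $h(S,\bar S)$. Each of the six types of sum forms a negatively associated family as $I$ ranges over $\mc P$. So the exponential bound follows from \eqref{chern2} and H\"older's inequality.

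Finally, $|S-\bar S|\le h(S,\bar S)+2\sqrt{\bar S\,h(S,\bar S)}$. Hence $|R_I-\varsigma|\lesssim U_I+\delta+\sqrt{\varsigma U_I}$. We conclude from the inequality $h(R,\varsigma)\le\min(|R-\varsigma|,|R-\varsigma|^2/\varsigma)$.
\end{proof}

The last result is the one used in Step 2 of Section \ref{s5}, and we keep the notation of that section. To obtain a single logarithm we must show that different time scales contribute almost independently.

\begin{proposition}\label{multi}
Under Assumption \ref{ass}, if the deterministic weights $\omega_I(k)\ge0$ satisfy \eqref{weights}, then $\sum_{k<m}V_k=\Oe$.
\end{proposition}

\begin{proof}
By convexity, $h(a_I(k),\sigma_I(k))\le\int_k^{k+1}h(R_I(\eta_s),\sigma_I(k))\,ds$. The statement involves only the law of $\eta$, so we may use its natural filtration.

Let $j_*$ be the least integer with $4^{j_*}\ge m$. Put $t_i=m-4^i$ for $0\le i<j_*$, and $t_{j_*}=0$. Let $\mc F_i$ be generated by the trajectory up to time $t_i$, and let $\mc F_{j_*+1}$ be trivial. For $k<m$, let $j(k)$ be the least $j$ with $4^j\ge2\ell_k^2$, or $j_*$ if that is smaller. Then:
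\begin{itemize}
\item $4^{j(k)}\asymp\ell_k^2$, so $O(4^j)$ values of $k$ have $j(k)=j$;
\item $s-t_i\ge4^i/2$ for $s\ge k$ and $j(k)\le i<j_*$;
\item $k+1\le t_{j(k)-2}$ when $j(k)\ge3$.
\end{itemize}

Fix $s\in[k,k+1]$ and write $j=j(k)$. For $j\le i\le j_*+1$ put $\bar\eta^i_s=\E[\eta_s\mid\mc F_i]$. If $i\le j_*$, then $\bar\eta^i_s(b)$ equals $\sum_yq_{s-t_i}(b,y)\eta_{t_i}(y)$ plus a nonnegative constant. The same holds for $1-\bar\eta^i_s(b)$, with $1-\eta_{t_i}$ in place of $\eta_{t_i}$. Given $\mc F_{i+1}$, the configuration $\eta_{t_i}$ is negatively associated; for $i=j_*$ this is Assumption \ref{ass}.

Rescale by the bound \eqref{grad} on $q_{s-t_i}$ and apply \eqref{chern}. Since $h(\chi(a),\chi(a'))\le2h(a,a')+2h(1-a,1-a')$, we obtain
\[
h\big(\chi(\bar\eta^i_s(b)),\chi(\bar\eta^{i+1}_s(b))\big)\le\frac{H_i(s,b)}{\sqrt{1+s-t_i}},\qquad \E[e^{cH_i(s,b)}\mid\mc F_{i+1}]\le C,
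\]
where $H_i(s,b)\ge0$ is $\mc F_i$-measurable.

We now use the triangle inequality for $\sqrt h$ along the chain
\[
R_I(\eta_s),\quad\sum_{b\in I}\chi(\bar\eta^j_s(b)),\quad\dots,\quad\sum_{b\in I}\chi(\bar\eta^{j_*+1}_s(b)),\quad\sigma_I(k).
\]
For the first link apply Lemma \ref{rates} conditionally on $\mc F_j$, with $\mc P=\mc P_d(k)$. For the last link apply \eqref{compare}. The subadditivity of $h$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{chain}
\begin{split}
h(R_I(\eta_s),\sigma_I(k))\lesssim{}&U_I(s)+\frac{|I|}{\ell_k}+\frac{|I|\log n}{\sqrt{1+k}}\\
&+\frac1{\ell_k}\sum_{j\le i<j_*}2^{-(i-j)/2}\sum_{b\in I}H_i(s,b)+\frac1{\sqrt{1+k}}\sum_{b\in I}H_{j_*}(s,b).
\end{split}
\end{equation}
Multiply by $\omega_I(k)$, integrate over $s\in[k,k+1]$, and sum over $I$, $d$ and $k$. By \eqref{weights}, the deterministic terms, including the constant $1$ in $V_k$, contribute $O(\log n)$.

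For fixed $i<j_*$, the coefficients of the variables $H_i(s,b)$ have total mass at most
\[
C\sum_{k:\,j(k)\le i}\ell_k^{-2}\,2^{-(i-j(k))/2}\lesssim1 .
\]
For $i=j_*$ the total mass is at most $C\sum_k\ell_k^{-1}(1+k)^{-1/2}\lesssim1$. By Jensen's inequality, the contribution of each $i$ has a bounded exponential moment given $\mc F_{i+1}$. It is also $\mc F_i$-measurable. There are $O(\log n)$ values of $i$, so successive conditioning shows that these contributions add up to $\Oe$.

It remains to treat
\[
Y_j=\sum_{k:\,j(k)=j}\sum_d\int_k^{k+1}\sum_{I\in\mc P_d(k)}\omega_I(k)\,U_I(s)\,ds .
\]
Let $\omega^*_{k,d}=\max_{I\in\mc P_d(k)}\omega_I(k)$. By \eqref{weights}, the sum of the $\omega^*_{k,d}$ over $d$ and over the $k$ with $j(k)=j$ is $O(1)$. Apply H\"older's inequality with weights proportional to $\omega^*_{k,d}$, and then Lemma \ref{rates} with $w_I=\omega_I(k)/\omega^*_{k,d}$. This gives
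\[
\log\E[e^{cY_j}\mid\mc F_j]\lesssim\sum_{k:\,j(k)=j}\sum_d\sum_{I\in\mc P_d(k)}\omega_I(k).
\]
For $j\ge3$ the variable $Y_j$ is $\mc F_{j-2}$-measurable. We condition successively, treating the even and the odd indices separately. The last bound in \eqref{weights} then gives $\sum_jY_j=\Oe$, which completes the proof.
\end{proof}

\end{document}
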